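\documentclass[a4paper, 12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}
\setlist[enumerate,1]{label={(\alph*)}}

\title{A short proof of the classification of toric supervarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ol}[1]{\overline{#1}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\0}{{\ol{0}}}
\newcommand{\1}{{\ol{1}}}
\newcommand{\lft}{\mathrm{left}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
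\newtheorem{definition}[lemma]{Definition}
\newenvironment{usethmcounterof}[1]{%
  \renewcommand\thetheorem{\ref{#1}}\theorem}{\endtheorem\addtocounter{theorem}{-1}}

\begin{document}

\begin{abstract}
We give a short proof of Jankowski's classification of $(HR_1)$ toric supervarieties by decorated fans, and of his equivalence of categories in the large-orbit case. A computation with monomials determines such a supervariety in codimension one, and a direct image determines the rest. The only compatibility needed between different rays is that the decorations of a cone bracket into its linear span. This corrects the original compatibility conditions, which we show to be sufficient but not necessary.
\end{abstract}

\maketitle

\section{Introduction}

The classification of normal toric varieties by fans turns questions about these varieties into questions of convex geometry. One would like to have the same dictionary when the torus and the variety are allowed odd coordinates.

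The torus is then replaced by a \textit{supertorus} $T$, an algebraic supergroup in which the underlying group is a torus and is central; see \cite{GSS} for its representation theory. A \textit{toric supervariety} is a normal supervariety with a dense open $T$-orbit. Jankowski treated one odd dimension in \cite{J1} and the general case in \cite{J}, where he decorated each ray of the fan with a descending chain of odd subspaces of the Lie superalgebra. He showed that these data do not determine the supervariety in general, and introduced a condition $(HR_1)$ under which they do. This paper gives a short, self-contained proof of his two main theorems, with a simpler notion of decorated fan (Definition \ref{def:fan}).

After fixing conventions in section 2, we prove the classification in sections 3.1--3.3.

\begin{theorem}\label{thm:bijection}
Taking decorations gives a bijection from isomorphism classes of $(HR_1)$ toric supervarieties to isomorphism classes of decorated fans.
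\end{theorem}

The large-orbit case, in which each chain drops by at most one dimension, occupies sections 3.4 and 3.5.

\begin{theorem}\label{thm:equivalence}
Taking decorations gives an equivalence from the category of large-orbit toric supervarieties to that of large-orbit decorated fans.
\end{theorem}

The supervarieties and toric morphisms here are exactly those of \cite{J}. The axioms for fans had to be changed: with the axioms printed in \cite[Definitions 4.23 and 4.25]{J}, both theorems are false, because some toric supervarieties have decorations that violate them (Examples \ref{ex:plane} and \ref{ex:spinor}). Everything else in the original statements holds. Every fan in the sense of \cite{J} is one in our sense, with the same morphisms (section 4.1). So it comes from a unique $(HR_1)$ toric supervariety, which is Theorem 1 as formulated in \cite[section 4.7]{J}, and this correspondence is fully faithful for large orbits.

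The only earlier proof we know is the one in \cite{J}. It develops a structure theory of affine charts, describes the chart of a ray through induced representations, and studies a ``dimension jumping'' property that decides which induced representations lie in the chart of a cone. It then checks that the charts localize correctly. Our proof of Theorem \ref{thm:bijection} has two steps. For a ray, one coefficient in the action of $T$ on a monomial yields both the constraints on the chain and the uniqueness of the chart. For a fan, we push the structure sheaf forward from codimension one, so that gluing and normality come with the construction. To see that the result is of finite type we need only large multiples of each weight, where the weight spaces are evident. The analysis of small weights, which is the purpose of dimension jumping, disappears.

No result of \cite{J} is assumed, but several ideas come from there: the coordinates, the decorations, the description of a chart as an intersection over its rays, and the treatment of morphisms through formula \eqref{eq:large}. Our condition on cones appears for special supertori, such as $Q(1)^n$, in \cite[Corollary 4.27]{J} and \cite[section 2.1]{J3}. Recovering a sheaf from filtrations attached to rays is the method of Klyachko \cite{Klyachko}, developed for reflexive sheaves in \cite{Perling}.

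\section{Algebraic Supergeometry}

\subsection{Normal supervarieties}

We work over $\CC$, and subspaces of superalgebras are $\ZZ/2\ZZ$-graded. An \textit{irreducible supervariety} $X$ is an irreducible separated superscheme of finite type whose generic stalk is an exterior algebra over a field, and whose sections over any nonempty open set inject into that stalk. Two morphisms from $X$ to a separated superscheme therefore coincide if they agree on a nonempty open set. We write $X_\0$ for the underlying reduced variety and $\ol f$ for the restriction of a function to it.

We call $X$ \textit{normal} if it satisfies $(R_1)$ and $(S_2)$. That is, $\O_{X,x}$ is regular when $\codim x\leq 1$, and $\depth \O_{X,x}\geq\min(2,\codim x)$ for all $x$, where depth is measured by even regular sequences. We quote three standard results. The last two are theorems about schemes and coherent sheaves, applied to the scheme $(|X|,(\O_X)_\0)$ and the sheaf $\O_X$.

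\begin{enumerate}[label=(Q\arabic*)]
\item The quotient of a regular local superring by the ideal generated by its odd part is a regular local ring (\cite{Schmitt}; see also \cite[section 5]{MZ}).
\item For an open immersion $j:U\to X$, the map $\O_X\to j_*\O_U$ is an isomorphism if and only if $\depth\O_{X,x}\geq2$ for all $x\notin U$ \cite[5.10.5]{EGA}.
\item If there is a finite surjective morphism from an affine variety to $X$, then $X$ is affine (Chevalley's theorem, \cite[Exercise III.4.2]{Hartshorne}).
\end{enumerate}

We also use the classical description of normal toric varieties, their orbits, and their morphisms by fans \cite[Chapter 3]{CLS}. For dual lattices $M,N$ and a fan $\Sigma$ in $N_\RR$, the variety $X_\Sigma$ has charts $U_\sigma=\Spec\CC[S_\sigma]$, where $S_\sigma=\sigma^\vee\cap M$. We write $\chi^m$ for the character given by $m\in M$, $\sigma(1)$ for the set of rays of $\sigma$, $u_\rho$ for the primitive generator of a ray $\rho$, and $\CC\sigma$ for the span of $\sigma$ in $N_\CC$. Let $X^1_\Sigma$ be the union of the $U_\sigma$ with $\dim\sigma\leq1$. It is the smallest torus-stable open set whose complement has codimension at least 2.

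\subsection{Algebraic supertori}

Affine algebraic supergroups are equivalent to Harish-Chandra pairs \cite{Masuoka}. A supertorus $T$ thus amounts to a lattice $N$ and a finite-dimensional Lie superalgebra $\t=N_\CC\oplus V$ whose even part $N_\CC$ is central. A homomorphism $\phi$ amounts to a lattice map $\phi^\circ$ and a Lie superalgebra map $d\phi$ extending it.

A \textit{coordinate system} is a basis $\theta_1,\dots,\theta_q$ of $V$, with dual basis $\xi_1,\dots,\xi_q$, together with elements $x_{ij}\in N_\CC$ such that $x_{ij}+x_{ji}=[\theta_i,\theta_j]$. The group law
$$(a\mid\alpha)(b\mid\beta)=\Big(ab\exp\big(-\textstyle\sum x_{ij}\alpha_i\beta_j\big)\ \Big|\ \alpha+\beta\Big)$$
on $T_\0\times\mathbb{A}^{0|q}$ has Lie superalgebra $\t$, so it identifies this space with $T$. Then
$$\CC[T]=\bigoplus_{m\in M}L(m),\qquad L(m)=t^m\textstyle\bigwedge V^*,$$
where $t^m$ lifts $\chi^m$. The function $t^m$ depends on the coordinates, but the weight space $L(m)$ does not. Put $\partial_j=\partial/\partial\xi_j$, and write $\xi_J$ and $\partial_J$ for ordered products over $J\subseteq\{1,\dots,q\}$. Differentiating left and right translations gives the following operators on $L(m)$:
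\begin{equation}\label{eq:action}
\theta_i^{\lft}=\sum_j\langle m,x_{ij}\rangle\xi_j-\partial_i,\qquad
\theta_j^{\mathrm{right}}=\sum_i\langle m,x_{ij}\rangle\xi_i+\partial_j.
\end{equation}

A subspace $E\subseteq\CC[T]$ is \textit{$T$-stable} if it is stable under left translation, meaning $\Delta E\subseteq\CC[T]\otimes E$. The notation $\theta f$ always means $\theta^{\mathrm{right}}f$, and $E^W$ is the subspace of $E$ killed in this sense by $W\subseteq V$. Since left and right translations commute, $E^W$ and $\theta E$ are $T$-stable whenever $E$ is.

Each ordered basis of $V$ has a \textit{triangular} coordinate system, defined by $x_{ij}=0$ for $i<j$. If a final segment of the basis spans $W$, then in this system
\begin{equation}\label{eq:triangular}
x_{ij}\in[W,W]\quad\text{whenever }\theta_j\in W.
\end{equation}
We call $W$ \textit{$m$-isotropic} if $\langle m,[W,W]\rangle=0$. A \textit{unit} of $L(m)$ is an even element that is nonzero at the identity $e$. It is invertible in $\CC[T]$.

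\begin{lemma}\label{lem:units}
Let $m\in M$.
\begin{enumerate}
\item A nonzero $T$-stable subspace $E\subseteq L(m)$ contains a unit. Moreover, $\theta\in V$ kills $E$ as soon as $(\theta g)(e)=0$ for all $g\in E$.
\item $L(m)^W\neq0$ if and only if $W$ is $m$-isotropic. In that case $L(m)^W=f\bigwedge(V/W)^*$ for any unit $f\in L(m)^W$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item If all of $E$ vanishes at $e$, then $E=0$ by the counit axiom. Otherwise, take the even part of an element not vanishing at $e$. The second claim is the first applied to $\theta E$.
\item The anticommutator of $\theta,\eta\in V$ on $L(m)$ is $\langle m,[\theta,\eta]\rangle$, so isotropy is necessary. If it holds, then $W$ kills $t^m$ in the coordinates of \eqref{eq:triangular}. Finally, division by $f$ identifies $L(m)^W$ with $L(0)^W=\bigwedge(V/W)^*$. \qedhere
\end{enumerate}
\end{proof}

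A subgroup $H\subseteq T$ with $H_\0=1$ corresponds to a subspace $\h\subseteq V$ with $[\h,\h]=0$. In the coordinates of \eqref{eq:triangular} for $W=\h$, it acts on the right by translating the last odd coordinates. Hence $T/H=\Spec\CC[T]^\h$.

\section{Toric supervarieties}

\subsection{Decorated fans}

\begin{definition}
A \textit{toric supervariety} is an irreducible normal supervariety $X$ with an action of a supertorus $T$ and an equivariant open immersion $T/H\to X$, where $H_\0=1$.
\end{definition}

The normalization of $X_\0$ is a toric variety, say $\nu:X_\Sigma\to X_\0$. By (Q1), $X_\0$ is regular in codimension one. So $\nu$ identifies $X^1_\Sigma$ with the underlying variety of an open subset $X^1\subseteq X$ whose complement has codimension at least 2. By (Q3), the part of $X^1$ lying over $U_\rho$ is $\Spec A_\rho$, for a $T$-stable subalgebra $A_\rho\subseteq\CC[T]^\h$ with $\ol{A_\rho}=\CC[S_\rho]$. Write $A_\rho(m)=A_\rho\cap L(m)$. The \textit{decorations} of $A_\rho$, and of $X$, are
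$$V_{\rho,i}=\{\theta\in V\mid \theta A_\rho(m)=0\text{ whenever }\langle m,u_\rho\rangle\leq i\},\qquad i\geq0.$$
By Lemma \ref{lem:units}(a), these are the odd stabilizers of the base point used in \cite[section 4.4]{J}. They descend to $\h$, because a derivation that kills $A_\rho$ kills its localization $\CC[T]^\h$.

\begin{definition}
A subalgebra of $\CC[T]$ is \textit{monomial} for $\rho$ if, for some coordinate system and some exponents $\ell_1,\dots,\ell_q\in\ZZ_{\geq0}\cup\{\infty\}$, it equals
\begin{equation}\label{eq:monomial}
\Span\{t^m\xi_J\mid \ell_J\leq\langle m,u_\rho\rangle\}
=\CC[t_1,t_2^{\pm1},\dots,t_p^{\pm1},\ t_1^{\ell_j}\xi_j\ (\ell_j<\infty)].
\end{equation}
Here $\ell_J=\sum_{j\in J}\ell_j$, and the right side uses a basis of $N$ beginning with $u_\rho$. We say $X$ is $(HR_1)$ if every $A_\rho$ is monomial, and that $X$ has \textit{large orbits} if $\dim V_{\rho,0}/\h\leq1$ for every $\rho$.
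\end{definition}

This is the first of the formulations of $(HR_1)$ in \cite[Proposition/Definition 4.18]{J}. We neither use nor reprove the others. Given a chain on each ray, set
$$d_\rho=\sum_{i\geq0}\dim V_{\rho,i}/\h,\qquad
V_{\sigma,m}=\h+\sum_{\rho\in\sigma(1)}V_{\rho,\langle m,u_\rho\rangle}\quad(m\in S_\sigma).$$

\begin{definition}\label{def:fan}
Let $(N,\t)$ describe a supertorus, let $\h\subseteq V$ satisfy $[\h,\h]=0$, and let $\Sigma$ be a fan in $N_\RR$. For each ray $\rho$, let $V_{\rho,0}\supseteq V_{\rho,1}\supseteq\cdots$ be subspaces of $V$ with intersection $\h$. These data form a \textit{decorated fan} if
\begin{enumerate}
\item $[V_{\sigma,0},V_{\sigma,0}]\subseteq\CC\sigma$ for every cone $\sigma\in\Sigma$, and
\item $[V_{\rho,0},V_{\rho,0}]=0$ for every ray $\rho$ with $d_\rho\neq1$.
\end{enumerate}
It is a \textit{large-orbit} decorated fan if $\dim V_{\rho,0}/\h\leq1$ for every $\rho$.
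\end{definition}

\subsection{The case of a ray}

Fix a ray $\rho$. We drop it from $u_\rho$, $d_\rho$ and $V_{\rho,i}$, and write $n=\langle m,u\rangle$. Let $V_0\supseteq V_1\supseteq\cdots$ be a chain whose intersection $\h$ is abelian. We call it \textit{admissible} if it satisfies (a) and (b) for the cone $\rho$.

For $\eta\in V$, let $\ell(\eta)$ be the number of $i\geq 0$ with $\eta\in V_i$. Define $B_\rho=\bigoplus_{m\in S_\rho}B_\rho(m)$, where $B_\rho(m)$ is the subspace of $L(m)^\h$ killed by all products
\begin{equation}\label{eq:products}
\eta_1\cdots\eta_k\quad\text{with }\eta_1,\dots,\eta_k\in V_0\text{ independent modulo }\h\text{ and }\textstyle\sum_a\ell(\eta_a)>n.
\end{equation}
This space is $T$-stable, and its definition involves no coordinates. If $\eta_1,\dots,\eta_k$ are independent modulo a subspace $W$, then
\begin{equation}\label{eq:count}
\sum_a\ell(\eta_a)=\sum_{i\geq0}\#\{a\mid\eta_a\in V_i\}\leq\sum_{i\geq0}\dim(V_i+W)/W.
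\end{equation}
Taking $W=\h$ shows that there are no products \eqref{eq:products} when $n\geq d$. The products with $k=1$ are the elements of $V_n\setminus\h$. Hence
\begin{equation}\label{eq:easy}
B_\rho(m)\subseteq L(m)^{V_n},\quad\text{with equality if $n=0$, or $n\geq d$, or $\dim V_0/\h\leq1$.}
\end{equation}

\begin{proposition}\label{prop:ray}
The construction of $B_\rho$ is a bijection from admissible chains to $T$-stable monomial algebras, and its inverse takes decorations. In the notation of \eqref{eq:monomial}, $B_\rho[t_1^{-1}]=\CC[T]^\h$.
\end{proposition}

\begin{proof}
Given a coordinate system and exponents, let $A$ be the algebra \eqref{eq:monomial} and put $V_i=\Span\{\theta_j\mid\ell_j>i\}$. Then $\h$ is spanned by the $\theta_j$ with $\ell_j=\infty$, and $d$ is the sum of the finite exponents. Consider the condition
\begin{equation}\tag{$*$}
\text{if }\ell_j>0,\text{ then }x_{ij}\in\CC u\text{ for all }i,\text{ and }x_{ij}=0\text{ unless }\ell_j=d=1.
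\end{equation}
The proposition follows from three observations.

\textit{Every admissible chain arises from data satisfying $(*)$.} Take a basis adapted to the chain with $\ell_1\leq\dots\leq\ell_q$, use triangular coordinates, and apply \eqref{eq:triangular} to $V_0$ and to $\h$.

\textit{If $A$ is $T$-stable, then $(*)$ holds.} Let $\ell_j>0$ and $j\notin J$. The coefficient of $t^m\xi_j\xi_J$ in $\theta_i^\lft(t^m\xi_J)$ is $\langle m,x_{ij}\rangle$. This number must therefore vanish whenever $\ell_J\leq n<\ell_J+\ell_j$. The choice $J=\varnothing$ gives $x_{ij}\in\CC u$, and gives $x_{ij}=0$ if $\ell_j\geq2$. If $\ell_j=1<d$, there is $k\neq j$ with $0<\ell_k<\infty$, and the choice $J=\{k\}$ gives $x_{ij}=0$.

\textit{If $(*)$ holds, then the chain is admissible, $A=B_\rho$, and $A$ has decorations $V_i$.} Admissibility and $[\h,\h]=0$ follow from $[\theta_i,\theta_j]=x_{ij}+x_{ji}$. By \eqref{eq:action}, each $\theta_j\in\h$ acts as $\partial_j$. So $L(m)^\h$ is spanned by the $t^m\xi_J$ with $\ell_J<\infty$, and $A[t_1^{-1}]=\CC[T]^\h$. For $n\geq d$ we get $A(m)=L(m)^\h=B_\rho(m)$.

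For $0\leq n<d$, condition $(*)$ shows that every $\theta_j\in V_0$ acts on $L(m)$ as $\partial_j$. Each $\eta\in V_0$ is a combination of the $\theta_j$ with $\ell_j\geq\ell(\eta)$. A product \eqref{eq:products} is thus a combination of operators $\partial_J$ with $\ell_J>n$, and it kills $A(m)$. Conversely, suppose $g\in L(m)^\h$ involves a monomial $t^m\xi_K$ with $\ell_K>n$. For $J=\{j\in K\mid\ell_j>0\}$, the operator $\partial_J$ is a product \eqref{eq:products} that does not kill $g$. Hence $A=B_\rho$.

Finally, $V_i$ kills all $A(m)$ with $n\leq i$, by \eqref{eq:easy}. If $\theta$ kills these spaces and $\ell_j\leq i$, then evaluating $\theta(t_1^{\ell_j}\xi_j)=0$ at $e$ gives $\xi_j(\theta)=0$. So $\theta\in V_i$.
\end{proof}

\subsection{The general case}

For a cone $\sigma$ of a decorated fan, define the $T$-stable algebra
$$B_\sigma=\CC[T]^\h\cap\bigcap_{\rho\in\sigma(1)}B_\rho=\bigoplus_{m\in S_\sigma}B_\sigma(m).$$

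\begin{usethmcounterof}{thm:bijection}
The decorations of an $(HR_1)$ toric supervariety form a decorated fan. Every decorated fan arises in this way from a supervariety which is unique up to an equivariant isomorphism extending the identity of $T/H$. This supervariety is covered by the charts $\Spec B_\sigma$.
\end{usethmcounterof}

Decorations are natural under isomorphisms of $(T,H)$, so this implies the statement in the introduction.

\begin{proof}
\textbf{Necessity.} Let $X$ be $(HR_1)$. Its chains are admissible by Proposition \ref{prop:ray}, so only condition (a) needs proof. Write $A_\rho$ as in \eqref{eq:monomial}. The reduction of $\theta_j^\lft(t^m\xi_J)$ is zero unless $J=\{j\}$, when it is $-\chi^m$. If $t^m\xi_j\in A_\rho$ and $\ell_j>0$, then $\chi^m$ vanishes on the orbit of $\rho$. So the vector fields on $X$ induced by $V_{\rho,0}$ vanish at the closed points of this orbit, and hence of its closure.

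Now let $\sigma\neq0$, and let $y\in X_\Sigma$ be a closed point in the orbit of $\sigma$. The vector fields induced by $V_{\sigma,0}$ vanish at $\nu(y)$, and so do their brackets. As $\nu$ is finite, the stabilizers of $y$ and $\nu(y)$ in $T_\0$ have the same Lie algebra $\CC\sigma$. This proves (a).

\textbf{Existence.} Given a decorated fan, glue the smooth superschemes $\Spec B_\rho$ to $T/H$ along their common open subset $T/H$. This gives a smooth superscheme $Y^1$ with underlying variety $X^1_\Sigma$. Let $j:X^1_\Sigma\to X_\Sigma$ be the inclusion, and define the ringed space
$$Y=(|X_\Sigma|,\ j_*\O_{Y^1}),\qquad\text{so that}\quad\O_Y(U_\sigma)=B_\sigma.$$
We claim that $B_\sigma$ is finitely generated and that $(U_\sigma,\O_Y)=\Spec B_\sigma$.

Fix a positive integer $c\geq\max_\rho d_\rho$. Let $m\in S_\sigma$, $\tau=\sigma\cap m^\perp$, and $k\geq c$. For $\rho\in\sigma(1)$, the number $\langle km,u_\rho\rangle$ is zero if $\rho\subseteq\tau$, and is at least $d_\rho$ otherwise. So \eqref{eq:easy} gives
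$$B_\sigma(km)=L(km)^{V_{\tau,0}}.$$
By condition (a) for $\tau$ and Lemma \ref{lem:units}, this space contains a unit.

Choose generators $m_1,\dots,m_r$ of $S_\sigma$ and units $f_i\in B_\sigma(cm_i)$, and let $R=\CC[f_1,\dots,f_r]$. The $R$-module $\bigoplus_{m\in S_\sigma}L(m)$ is finite, being generated by the spaces $L(\sum b_im_i)$ with $0\leq b_i<c$. Hence its submodule $B_\sigma$ and its quotient $\CC[S_\sigma]$ are finite over $R$. In particular, $B_\sigma$ is finitely generated. The reduction map $B_\sigma\to\CC[S_\sigma]$ is finite with nilpotent kernel, so $\pi:U_\sigma\to\Spec B_\sigma$ is finite and surjective. It is also injective, since the value of $\chi^m$ at a field-valued point is determined by the values of $\chi^{cm},\chi^{(c+1)m}\in\ol{B_\sigma}$. Thus $\pi$ is a homeomorphism. Localization commutes with finite intersections, so for even $f\in B_\sigma$ we have
$$\O_Y(\pi^{-1}D(f))=\CC[T]^\h[f^{-1}]\cap\bigcap_{\rho\in\sigma(1)}B_\rho[f^{-1}]=B_\sigma[f^{-1}].$$
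This proves the claim.

Therefore $Y$ is an irreducible superscheme of finite type, and $X_\Sigma\to Y_\0$ is the normalization. It is separated, because its diagonal is the image of that of $X_\Sigma$ under a finite map. Its sections are sections of $\O_{Y^1}$, so they inject into the generic stalk. It satisfies $(R_1)$ because $Y^1$ is smooth, and $(S_2)$ by smoothness on $Y^1$ and by (Q2) elsewhere. The action on $T/H$ extends to $Y$ because each $B_\sigma$ is $T$-stable. By Proposition \ref{prop:ray}, $Y$ is $(HR_1)$ and has the given decorations.

\textbf{Uniqueness.} Let $X$ be $(HR_1)$, and construct $Y$ from its decorated fan. Proposition \ref{prop:ray} gives $A_\rho=B_\rho$, so $X^1=Y^1$. For $U\subseteq X$ open, (Q2) gives
$$\O_X(U)=\O_X(U\cap X^1)=\O_Y(\nu^{-1}U\cap Y^1)=\O_Y(\nu^{-1}U).$$
These identifications are compatible with reduction, so they make $\nu$ a morphism $Y\to X$. If $U$ is affine, then $\nu^{-1}U$ is affine in $X_\Sigma$, and hence in $Y$ by (Q3). It has the same functions as $U$, so $Y\to X$ is an isomorphism. It is the identity on $T/H$, and is therefore equivariant.
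\end{proof}

\subsection{The case of large orbits}

\begin{lemma}\label{lem:large}
A toric supervariety with large orbits is $(HR_1)$.
\end{lemma}

\begin{proof}
Fix $\rho$, put $A=A_\rho$, and use the notation of section 3.2. Since $\ol A=\CC[S_\rho]$, Lemma \ref{lem:units}(a) shows that $A(m)$ contains a unit $f_m$ if $n\geq0$, and is zero otherwise.

If $n=0$, then $f_m$ is invertible in $A$, so $A(m)=f_mA(0)$. For $g\in A(0)$ we have $(\theta(f_mg))(e)=f_m(e)(\theta g)(e)$, because $\theta f_m$ is odd. By Lemma \ref{lem:units}(a), $V_0$ is therefore the annihilator of the linear terms of the elements of $A(0)$. So the subalgebra $A(0)\subseteq\bigwedge(V/V_0)^*$ has elements with every possible linear term, and hence $A(0)=\bigwedge(V/V_0)^*$.

Now let $n\geq0$. If $V_0$ kills $A(m)$, then $A(m)=f_mA(0)=L(m)^{V_0}$ by Lemma \ref{lem:units}(b). Otherwise, by Lemma \ref{lem:units}(a), $A(m)$ contains some $f_m\zeta$, where $\zeta\in\bigwedge(V/\h)^*$ is odd and its linear term is nonzero on $V_0$. As $\dim V_0/\h=1$, we have $A(0)+\zeta A(0)=\bigwedge(V/\h)^*$, and so $A(m)=L(m)^\h$. Multiplying by units gives the same equality at every weight in $m+S_\rho$. Thus $A(m)=L(m)^{V_n}$ for all $m\in S_\rho$, and $A=B_\rho$ by \eqref{eq:easy}.

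These spaces are nonzero, so Lemma \ref{lem:units}(b) for $n=0,1$ gives $[V_0,V_0]\subseteq\CC u$ and $[V_1,V_1]=0$. Since either $V_1=V_0$ or $d=1$, the chain is admissible. By Proposition \ref{prop:ray}, $A$ is monomial.
\end{proof}

For a large-orbit decorated fan, \eqref{eq:easy} gives all the weight spaces of all the charts:
\begin{equation}\label{eq:large}
B_\sigma(m)=L(m)^{V_{\sigma,m}}\qquad(m\in S_\sigma).
\end{equation}

\subsection{Toric morphisms}

A \textit{toric morphism} $X\to X'$ is a homomorphism $\phi:T\to T'$ with $\phi(H)\subseteq H'$, together with an extension $\varphi:X\to X'$ of the induced map $T/H\to T'/H'$. The extension is unique when it exists.

\begin{definition}\label{def:morphism}
A \textit{morphism of large-orbit decorated fans} is a pair $(\phi^\circ,d\phi)$ as in section 2.2 such that $\phi^\circ$ maps each cone of $\Sigma$ into a cone of $\Sigma'$, and
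$$d\phi(V_{\sigma,m'\circ\phi^\circ})\subseteq V'_{\sigma',m'}$$
whenever $\phi^\circ(\sigma)\subseteq\sigma'$, $m'\in S_{\sigma'}$, and $V'_{\sigma',m'}$ is $m'$-isotropic.
\end{definition}

\begin{usethmcounterof}{thm:equivalence}
Taking decorations gives an equivalence from the category of large-orbit toric supervarieties to that of large-orbit decorated fans.
\end{usethmcounterof}

\begin{proof}
Theorem \ref{thm:bijection} and Lemma \ref{lem:large} take care of objects. Suppose $\phi$ underlies a toric morphism. The induced map $X_\Sigma\to X'_\0$ lifts to $X_{\Sigma'}$ on the open torus, hence everywhere, because $X_\Sigma$ is normal and $\nu'$ is finite. So $\phi^\circ$ is a morphism of fans, and
\begin{equation}\label{eq:pullback}
\phi^*B'_{\sigma'}\subseteq B_\sigma\quad\text{whenever }\phi^\circ(\sigma)\subseteq\sigma'.
\end{equation}
Conversely, assume these two conditions. For the zero cones, \eqref{eq:pullback} gives $d\phi(\h)\subseteq\h'$. For the other cones it gives maps $\Spec B_\sigma\to X'$, which agree on $T/H$ and therefore glue.

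It remains to match \eqref{eq:pullback} with Definition \ref{def:morphism}. For $m'\in S_{\sigma'}$, put $m=m'\circ\phi^\circ$, $W=V_{\sigma,m}$ and $W'=V'_{\sigma',m'}$. By \eqref{eq:large}, the condition in weight $m'$ is $\phi^*(L'(m')^{W'})\subseteq L(m)^W$. This is vacuous unless $W'$ is $m'$-isotropic, so assume that it is, and choose a unit $f\in L'(m')^{W'}$. Since $\theta\circ\phi^*=\phi^*\circ d\phi(\theta)$, the condition holds if $d\phi(W)\subseteq W'$. Conversely, if it holds, then $\theta\phi^*(f\xi)=0$ for all $\theta\in W$ and $\xi\in(V'/W')^*$. Evaluating at $e$ gives $\xi(d\phi(\theta))=0$, so $d\phi(W)\subseteq W'$.
\end{proof}

\section{The dimension jumping property}

Both theorems are now proved. This section compares Definition \ref{def:fan} with the axioms of \cite{J}. By Lemma \ref{lem:units}(a), $\ol{B_\sigma}$ is spanned by the $\chi^m$ with $B_\sigma(m)\neq0$. So $X_\0$ is normal exactly when $B_\sigma(m)\neq0$ for all $\sigma$ and all $m\in S_\sigma$.

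\subsection{Sufficiency}

We use the name \textit{DJ fan} for the objects of \cite[Definition 4.23]{J}. These are data as in Definition \ref{def:fan}, with (a) and (b) replaced by the following conditions.
\begin{enumerate}[label=(\alph*$'$)]
\item For all $\sigma\in\Sigma$ and $m\in S_\sigma$, there is an $m$-isotropic $W$ with $V_{\sigma,m}\subseteq W\subseteq V_{\sigma,0}$ and
$$\sum_{i\geq0}\dim(V_{\rho,i}+W)/W\leq\langle m,u_\rho\rangle\quad\text{for all }\rho\in\sigma(1).$$
\item For every ray, $[V_{\rho,0},V_{\rho,0}]=0$ or $\dim V_{\rho,0}/\h=1$.
\end{enumerate}

\begin{proposition}\label{prop:DJ}
Every DJ fan is a decorated fan. For $W$ as in {\rm(a$'$)} we have $0\neq L(m)^W\subseteq B_\sigma(m)$, so $X_\0$ is normal. Conversely, a large-orbit decorated fan with $X_\0$ normal is a DJ fan.
\end{proposition}

\begin{proof}
By (a$'$), each $V_{\sigma,m}$ is $m$-isotropic. Taking $m\in\sigma^\perp$ gives (a). Taking $\sigma=\rho$ and $\langle m,u_\rho\rangle=1$ gives $[V_{\rho,1},V_{\rho,1}]=0$, which together with (b$'$) gives (b).

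By \eqref{eq:count}, the factors of a product \eqref{eq:products} are dependent modulo $W$. If $k=1$, then $\eta_1\in W$. If $k\geq2$, then $V_{\rho,0}$ is abelian, so the product is alternating in its factors and we may assume $\eta_k\in W$. In both cases it kills $L(m)^W$, which is nonzero by Lemma \ref{lem:units}(b).

For the converse, \eqref{eq:large} shows that $W=V_{\sigma,m}$ is $m$-isotropic. The sum in (a$'$) then has at most $\langle m,u_\rho\rangle$ nonzero terms, each equal to 1.
\end{proof}

Thus every DJ fan comes from a unique $(HR_1)$ toric supervariety. The large-orbit fans of \cite[Definition 4.25]{J} are required to satisfy
\begin{equation}\label{eq:strong}
[V_{\sigma,m},V_{\sigma,m}]\subseteq\CC(\sigma\cap m^\perp)\quad\text{for all }\sigma\in\Sigma,\ m\in S_\sigma,
\end{equation}
so they are DJ fans, again with $W=V_{\sigma,m}$. Between DJ fans the isotropy hypothesis in Definition \ref{def:morphism} is automatic, and our morphisms are those of \cite[Definition 4.33]{J}. Hence Theorem \ref{thm:equivalence} embeds Jankowski's category of fans fully faithfully in that of toric supervarieties. It also identifies large-orbit DJ fans with large-orbit toric supervarieties whose underlying variety is normal.

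\subsection{Failure of necessity}

\begin{example}\label{ex:plane}
Let $\sigma$ be a cone in a plane, with primitive generators $u_1,u_2$. Let $\h=0$, and let $V$ have basis $\theta_1,\theta_2$ with $[\theta_i,\theta_i]=0$ and $[\theta_1,\theta_2]=u_1-u_2$. Decorate the $i$th ray by $\CC\theta_i\supseteq\CC\theta_i\supseteq0$. This is a large-orbit decorated fan. Writing $m\in S_\sigma$ as $(\langle m,u_1\rangle,\langle m,u_2\rangle)$, we see from \eqref{eq:large} that $B_\sigma(m)=0$ exactly when $m$ is $(1,0)$ or $(0,1)$.

If $N=\ZZ u_1+\ZZ u_2$, then $X$ is normal and $X_\0$ is not, contrary to \cite[Lemma 3.12]{J}. In particular, the decorations of $X$ do not form a DJ fan.

If instead $N$ is generated by $u_1$ and $\frac12(u_1+u_2)$, then these two weights do not lie in $M$, so $X_\0$ is normal. Yet \eqref{eq:strong} fails at $m=(1,1)$. So Theorem \ref{thm:equivalence} fails for the fans of \cite[Definition 4.25]{J}, even if one assumes $X_\0$ normal.
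\end{example}

That assumption does not rescue the bijection with DJ fans either. The reason is the classical fact that not every half-spinor in dimension eight is pure \cite{Chevalley}.

\begin{example}\label{ex:spinor}
Let $N=\ZZ^3$, $z=(0,0,1)$ and $\h=0$. Let $V$ have basis $\alpha_i,\beta_i$ for $i\in\ZZ/4\ZZ$, the only nonzero brackets being $[\alpha_i,\beta_i]=z$. The five planes
$$P_i=\Span\{\alpha_i,\beta_{i+1}\}\quad(1\leq i\leq4),\qquad P_5=\Span\{\alpha_1+\beta_3,\ \alpha_2+\beta_4\}$$
are abelian. Let $\omega_i$ be the product of the two listed basis vectors of $P_i$, as an operator on $\CC[T]$. Let $\sigma$ be the cone over a decagon generated by $u_k=(2k,2k^2,1)$ for $1\leq k\leq10$. Decorate the ray through $u_{2i}$ by $P_i\supseteq0$, and the other rays by $0$. A proper face contains at most one $u_{2i}$, so this is a decorated fan. For $m\in S_\sigma$, the ray through $u_{2i}$ imposes on $g\in L(m)$ the equation $P_ig=0$ if $\langle m,u_{2i}\rangle=0$, the equation $\omega_ig=0$ if $\langle m,u_{2i}\rangle=1$, and nothing otherwise.

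If $\langle m,z\rangle\neq0$, then $V$ acts on $L(m)$ through a nondegenerate Clifford algebra. So $L(m)$ is a sum of copies of $\bigwedge(y_1,\dots,y_4)$, on which $\alpha_i$ and $\beta_i$ act as $y_i$ and $\partial/\partial y_i$, up to a common nonzero scalar. In each copy, the common kernel of $\omega_1,\dots,\omega_4$ is spanned by $1$ and $y_1y_2y_3y_4$. Up to a common scalar, $\omega_5$ sends these to $y_1y_2$ and $-y_1y_2$. The common kernel of all five is therefore spanned by
$$s=1+y_1y_2y_3y_4,$$
and no nonzero element of $V$ kills $s$.

We check that $B_\sigma(m)\neq0$ for all $m\in S_\sigma$. If $\langle m,z\rangle=0$, it contains $L(m)^V\neq0$. Suppose $\langle m,z\rangle\neq0$. If every $\langle m,u_{2i}\rangle$ is positive, then $B_\sigma(m)$ contains the copies of $s$. If some $\langle m,u_{2i}\rangle$ is zero, the other four are positive, and they are even because all $u_k$ are congruent modulo 2. Then $B_\sigma(m)=L(m)^{P_i}\neq0$. So $X_\0$ is normal.

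For $m=(0,0,1)$, all the pairings equal 1, and $B_\sigma(m)$ is spanned by the copies of $s$. A subspace $W$ as in (a$'$) would give $0\neq L(m)^W\subseteq B_\sigma(m)$, as in the proof of Proposition \ref{prop:DJ}. This forces $W=0$, and the inequality in (a$'$) then reads $2\leq1$. Hence $\Spec B_\sigma$ is an $(HR_1)$ toric supervariety with normal underlying variety whose decorations do not form a DJ fan, contrary to \cite[Lemma 4.22]{J}.
\end{example}

\end{document}
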